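\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\da}{^\downarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Interior eigenvalues, principal angles and corrected Ritz values:\\ quadratic bounds without gaps}
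\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $A$ be a self-adjoint matrix with spectrum in $[a,b]$ and let $Y$ be an isometry onto an $m$-dimensional trial subspace $\cY$. The Ritz values approximate the eigenvalues attached to an $m$-dimensional invariant subspace with an error that is quadratic in the principal angles. For smaller invariant subspaces this fails at interior eigenvalues. We show that quadratic accuracy can be recovered for all eigenvalues at once, with no assumption on gaps or multiplicities. From $Y$ and $AY$ we compute $2m-1$ real numbers such that the eigenvalue of each unit eigenvector $x$ lies within $4.6\,(b-a)\sin^2\angle(x,\cY)$ of one of them. Orthogonal eigenvectors are served by different entries of the list. This gives a submajorization bound of Knyazev--Argentati type for trial subspaces of any dimension. We determine, up to an absolute factor, the best constant for every number of outputs, and show that $m$ outputs suffice for a bound in terms of the largest angle. We also prove a version for unbounded operators.
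\end{abstract}

\tableofcontents

\section{Introduction}

Most methods for large self-adjoint eigenvalue problems have two stages. First they build a trial subspace $\cY$, and then they extract approximate eigenvalues from it. The standard extraction is that of Rayleigh and Ritz: if the columns of $Y$ are an orthonormal basis of $\cY$, it returns the eigenvalues of $Y^*AY$. Its main virtue is that an error of size $\theta$ in the subspace usually produces an error of size $\theta^2$ in the eigenvalues.

This principle is a theorem when the dimensions agree. Suppose that the spectrum of $A$ lies in $[a,b]$, and let $X$ be an isometry onto an $A$-invariant subspace $\cX$ with $\dim\cX=\dim\cY$. Knyazev and Argentati \cite[Theorem 2.1]{KA} proved the following bound, conjectured in \cite{AKPP}:
\begin{equation}\label{eq KA}
|\la(X^*AX)-\la(Y^*AY)|\prec_w (b-a)\,\sin^2\Theta(\cX,\cY)\,.
\end{equation}
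Here $\Theta(\cX,\cY)$ is the vector of principal angles and $\prec_w$ is submajorization. They also conjectured that $b-a$ can be replaced by the spectral spread $\mathrm{Spr}^+(A)=(\la_j(A)-\la_{d-j+1}(A))_j$, where $d$ is the size of $A$. Massey, Stojanoff and Z\'arate \cite{MSZ} obtained this refinement with $\Theta^2$ in place of $\sin^2\Theta$. None of these bounds involves a gap between eigenvalues.

In computations, however, $\cY$ is a Krylov or finite element space, whose dimension $m$ is much larger than that of the invariant subspace that it approximates well. In this situation Eq.~\eqref{eq KA} survives for the extreme eigenvalues, but not for the interior ones. Knyazev and Argentati report this failure in \cite[Section 2.6]{KA} and leave the interior case aside. In fact the order itself is lost: there is a $3\times3$ example in which an eigenvector makes an angle $\theta$ with $\cY$, and every Ritz value is at distance $\sin\theta$ from its eigenvalue (Example \ref{exa RR}).

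The known quadratic estimates for interior eigenvalues therefore need more information. They contain the inverse of a gap, or they use the angles of all the eigenvectors between the target and one end of the spectrum (see \cite{KO,Ovt}, and \cite{HN} for a posteriori bounds). Several other extractions have been designed for interior eigenvalues. These include the harmonic \cite{Mor,PPV} and refined \cite{Jia} ones, the recent randomized procedure of Shao \cite{Shao}, and the methods against spectral pollution in \cite{DP,BS,Str}. As far as we know, no quadratic bound with a constant independent of the separation of the eigenvalues has been proved for any of them.

We prove that such a bound can be achieved. Let $R=AY-Y(Y^*AY)$ be the residual, and consider the $m\times m$ matrix
\begin{equation}\label{eq T intro}
T=Y^*AY-\frac{i}{b-a}\,R^*R\,.
\end{equation}
We spread each eigenvalue of $T$ over the real line as a Cauchy distribution, and call the quantiles of the resulting measure the \emph{corrected Ritz values}. If we take $2m-1$ of them, then for any orthonormal eigenvectors $x_1,\dots,x_k$ of $A$, with eigenvalues $\la_j$ and $k\le 2m-1$, there are different indices $\iota(1),\dots,\iota(k)$ such that
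\begin{equation}\label{eq main intro}
|\la_j-\nu_{\iota(j)}|\le \Big(2+\frac8\pi\Big)(b-a)\,\sin^2\angle(x_j,\cY)\,.
\end{equation}
The list $\nu$ does not depend on a target, and the error in each eigenvalue depends only on its own eigenvector. Up to the constant, Eq.~\eqref{eq main intro} extends Eq.~\eqref{eq KA} to all invariant subspaces with $\dim\cX\le\dim\cY$.

We complement this result in four ways.
\begin{enumerate}
\item With $n\ge m$ outputs, the best constant in Eq.~\eqref{eq main intro} over all methods is of order $(n+1)/(n+1-m)$, and the corrected Ritz values attain this order. No method that uses only $Y^*AY$ is quadratically accurate.
\item Exactly $m$ outputs suffice for a bound in terms of the largest principal angle, with an absolute constant.
\item A random self-adjoint perturbation of $Y^*AY$ is quadratically accurate with high probability.
\item For an arbitrary self-adjoint operator, the error is at most three times the square of the best approximation error in the graph norm, once the latter is at most $1/2$.
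\end{enumerate}

Section \ref{sec prelis} fixes the notation. Section \ref{sec main} contains the statements, an application to the Lanczos method and the lower bounds. The proofs of the main results are in Section \ref{sec proofs}. They rest on a matrix valued measure attached to $T$, under which the projection of an eigenvector concentrates in an interval of length of order $\theta^2$ rather than $\theta$. The tools behind this measure are classical: the characteristic function and the semi-spectral measure of a dissipative operator or a contraction \cite{SzNF}, and averaging over a coupling constant as in \cite{SW}. Dissipative perturbations were used to locate interior eigenvalues, in a different way, in \cite{Str}. An Appendix (Section \ref{appendix}) lists the standard facts that we need.

\section{Preliminaries}\label{sec prelis}

\noindent{\bf Notation and terminology.} We write $\cM_{d,k}(\C)$ for the complex $d\times k$ matrices, $\cH(d)$ for the self-adjoint $d\times d$ matrices and $\cI(k,d)$ for the isometries in $\cM_{d,k}(\C)$. We put $\I_k=\{1,\dots,k\}$. The spectrum, the operator norm and the singular values of $B$ are $\sigma(B)$, $\|B\|$ and $s(B)$. For square $B$ we set $\re B=(B+B^*)/2$ and $\im B=(B-B^*)/2i$. If $B$ is self-adjoint, $\la(B)$ lists its eigenvalues in non-increasing order. Operations on vectors are entry-wise, and $x\da$ is the non-increasing rearrangement of $x$. Lists of numbers are counted with repetitions. The indicator function of a set $\Delta$ is $\uno_\Delta$, and $\Delta^c=\R\setminus\Delta$.

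\begin{fed}
For $x,y\in\R^k$ we write $x\prec_w y$ if $\sum_{j\le r}x_j\da\le\sum_{j\le r}y_j\da$ for all $r\in\I_k$.
\end{fed}

Except in Theorem \ref{teo unbounded} and its proof, we fix $A\in\cH(d)$ and real numbers $a<b$ with $\sigma(A)\subset[a,b]$. We put $\tau=b-a$; for a non-scalar $A$, the smallest possible $\tau$ is the first entry of $\mathrm{Spr}^+(A)$. We also fix $Y\in\cI(m,d)$ with range $\cY$, and we let
$$
P=YY^*\,,\qquad M=Y^*AY\,,\qquad R=AY-YM=(I-P)AY\,.
$$
For a unit vector $x$, the angle $\theta(x)=\angle(x,\cY)$ is given by $\sin\theta(x)=\|(I-P)x\|$. If $X\in\cI(k,d)$ has range $\cX$ and $k\le m$, the principal angles $\Theta(\cX,\cY)=(\theta_1,\dots,\theta_k)$ from $\cX$ to $\cY$ are given by $\sin\Theta(\cX,\cY)=s((I-P)X)$. Thus $\theta_1$ is the largest one.

\begin{fed}\label{def quantiles}
Given $z_1,\dots,z_m\in\C$, their \emph{counting function} is
$$
F(t)=\sum_{l=1}^m\Big(\frac12+\frac1\pi\arctan\frac{t-\re z_l}{|\im z_l|}\Big)\,,\qquad t\in\R\,,
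$$
where the term of a real $z_l$ is understood as $\uno_{[z_l,\infty)}(t)$. For $n\ge m$, their \emph{$n$ quantiles} are
$$
q_l=\min\Big\{t\in\R\,:\,F(t)\ge \frac{l\,m}{n+1}\Big\}\,,\qquad l\in\I_n\,.
$$
\end{fed}

The minima exist because $F$ is right continuous and increases from $0$ to $m$.

\section{On interior eigenvalues, angles and corrected Ritz values}\label{sec main}

\subsection{On the accuracy of the corrected Ritz values}

\begin{fed}\label{def corrected}
Let $T=M-i\,\tau^{-1}R^*R$ and $n\ge m$. Take the $n$ quantiles of the eigenvalues of $T$, counted with algebraic multiplicity, and move each of them to the nearest point of $[a,b]$. The resulting numbers $\nu_1,\dots,\nu_n$ are the \emph{$n$ corrected Ritz values} of $A$ on $\cY$.
\end{fed}

Once $AY$ is known, their computation requires one eigenvalue problem of size $m$ and $n$ monotone scalar equations. Theorems \ref{teo main} to \ref{teo unbounded} are proved in Section \ref{sec proofs}.

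\begin{teo}\label{teo main}
Let $n\ge m$, let $\nu_1,\dots,\nu_n$ be the corrected Ritz values, and put
$$
K=\Big(1+\frac4\pi\Big)\,\frac{n+1}{n+1-m}\,.
$$
\begin{enumerate}
\item Let $x_1,\dots,x_k$ be orthonormal eigenvectors of $A$ with eigenvalues $\la_1,\dots,\la_k$, where $k\le n$. There is an injective map $\iota:\I_k\to\I_n$ such that
\begin{equation}\label{eq main1}
|\la_j-\nu_{\iota(j)}|\le K\,\tau\,\sin^2\theta(x_j)\qquad\text{for every } j\in\I_k\,.
\end{equation}
\item Let $X\in\cI(k,d)$ have an $A$-invariant range $\cX$, where $k\le m$. There is a non-increasing vector $\nu_\cX\in\R^k$, formed by $k$ of the corrected Ritz values, such that
\begin{equation}\label{eq main2}
|\la(X^*AX)-\nu_\cX|\prec_w K\,\tau\,\sin^2\Theta(\cX,\cY)\,.
\end{equation}
\end{enumerate}
\end{teo}

For $n=2m-1$ we get $K=2+8/\pi<4.6$. The constant stays bounded whenever $n$ exceeds $m$ by a fixed percentage. Such a surplus is necessary for a bounded constant in Eq.~\eqref{eq main1} (Proposition \ref{pro lower}). It is not necessary if we only ask for a bound in terms of the largest angle.

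\begin{teo}\label{teo m values}
There are $m$ numbers $\tilde\nu_1,\dots,\tilde\nu_m$, which depend only on $Y$, $AY$, $a$ and $b$, with the following property. For every $X\in\cI(k,d)$ with $A$-invariant range $\cX$ and $k\le m$, there is an injective map $\iota:\I_k\to\I_m$ such that
$$
|\la_j(X^*AX)-\tilde\nu_{\iota(j)}|\le 400\,\tau\,\sin^2\theta_1\qquad\text{for every } j\in\I_k\,,
$$
where $\theta_1$ is the largest entry of $\Theta(\cX,\cY)$.
\end{teo}

The next variant is random. It solves a single self-adjoint problem of size $m$, and so it also returns orthonormal vectors.

\begin{teo}\label{teo random}
Let $\gamma$ be a standard Cauchy random variable and let $M_\gamma=M+\gamma\,\tau^{-1}R^*R$. Let $x$ be a unit eigenvector of $A$ with eigenvalue $\la$, and assume that $\theta=\theta(x)<\pi/2$. For $\rho>0$, let $\cY_\rho$ be the span of the vectors $Yu$, where $u$ is an eigenvector of $M_\gamma$ with eigenvalue in $[\la-\rho,\la+\rho]$. Then
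$$
\mathbb{P}\big(\mathrm{dist}(\la,\sigma(M_\gamma))>\rho\big)\le\frac{4\tau}{\pi\rho}\,\tan^2\theta
\quad\text{and}\quad
\mathbb{E}\,\sin^2\angle(x,\cY_\rho)\le\Big(1+\frac{4\tau}{\pi\rho}\Big)\sin^2\theta\,.
$$
\end{teo}

For the usual Ritz vectors, the corresponding factor in Saad's bound \cite[Chapter 4]{Saad} is $1+\|R\|^2/\rho^2$.

Finally, no bound on the spectrum is needed if the error is measured in the graph norm.

\begin{teo}\label{teo unbounded}
Let $A$ be a self-adjoint operator, possibly unbounded, on a Hilbert space. Let $Y$ be an isometry from $\C^m$ onto a subspace $\cY$ of the domain of $A$, and let $M=Y^*AY$ and $R=AY-YM$. Let $q_1,\dots,q_{2m-1}$ be the $2m-1$ quantiles of the eigenvalues of
$$
T'=M+(M-i)^{-1}R^*R\,.
$$
Let $x_1,\dots,x_k$ be orthonormal eigenvectors of $A$ with eigenvalues $\la_j$, and suppose that
$$
\varepsilon_j^2:=\min_{y\in\cY}\big(\|x_j-y\|^2+\|A(x_j-y)\|^2\big)\le\frac14\qquad\text{for } j\in\I_k\,.
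$$
Then there is an injective map $\iota:\I_k\to\I_{2m-1}$ such that $|\la_j-q_{\iota(j)}|\le3\,\varepsilon_j^2$ for $j\in\I_k$.
\end{teo}

The eigenvalues of $T'$ are the harmonic Ritz values \cite{Mor,PPV} for the non-real target $i$. The operator need not be semibounded, and the $\la_j$ may be embedded in its essential spectrum.

\subsection{An application: on two consecutive Lanczos steps}

Suppose that $T$ has no real eigenvalue and let $p(t)=\det(t-T)$. The eigenvalues of $T$ then lie in the open lower half-plane, so $\pi(m-F(t))$ is an argument of $p(t)$ for real $t$. Hence the $2m-1$ quantiles are the real zeros of $\re p(t)\cdot\im p(t)$. For Krylov subspaces these zeros are familiar.

\begin{cor}\label{cor Lanczos}
Let $\cK_r=\mathrm{Span}\{v,Av,\dots,A^{r-1}v\}$. Assume that $m\ge2$ and $\dim\cK_{m+1}=m+1$. If $x$ is a unit eigenvector of $A$ with eigenvalue $\la$, then some Ritz value $\mu$ of $A$ on $\cK_m$ or on $\cK_{m-1}$ satisfies
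$$
|\la-\mu|\le\Big(2+\frac8\pi\Big)\big(\la_1(A)-\la_d(A)\big)\,\sin^2\angle(x,\cK_m)\,.
$$
\end{cor}

\begin{proof}
Take $[a,b]=[\la_d(A),\la_1(A)]$ and let $Y$ be the Lanczos basis of $\cK_m$. Then $M$ is an unreduced tridiagonal matrix and $R^*R=\beta^2e_me_m^*$ with $\beta>0$. If $M'$ is the leading block of $M$ of size $m-1$, then
$$
p(t)=\det(t-M)+i\,\beta^2\tau^{-1}\det(t-M')\,.
$$
The two determinants have no common zero, so $T$ has no real eigenvalue. Therefore the $2m-1$ corrected Ritz values are the eigenvalues of $M$ and $M'$, and we apply Theorem \ref{teo main}.
\end{proof}

In this rank one case the result is close in spirit to the Chebyshev--Markov--Stieltjes inequalities for Gauss quadrature \cite[Section 3.41]{Sze}.

\subsection{On the sharpness of the bounds}

\begin{exa}\label{exa RR}
Let $|\la|<\mu<1$ and $A=\diag(1,\la,-1)$. Let $\cY=w^\perp$, where $w$ is a real unit vector with
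$$
w_1^2=\frac{1-\mu^2}{2(1-\la)}\,,\qquad w_2^2=\frac{\mu^2-\la^2}{1-\la^2}\,,\qquad w_3^2=\frac{1-\mu^2}{2(1+\la)}\,.
$$
The characteristic polynomial of $M$ is $\sum_jw_j^2\prod_{l\neq j}(t-A_{ll})$, which equals $t^2-\mu^2$. So the Ritz values are $\pm\mu$, whereas $\sin\theta(e_2)=|w_2|\le\mu$.

For $\la=0$, the error of both Ritz values is exactly $\sin\theta(e_2)$. In this case, with $[a,b]=[-1,1]$, one finds $p(t)=t^2-\mu^2+\frac i2(1-\mu^2)\,t$. The three corrected Ritz values are then $-\mu$, $0$ and $\mu$.
\end{exa}

By a \emph{rule with $n$ outputs} we mean any map that assigns $n$ real numbers to the data $(Y,AY,a,b)$.

\begin{pro}\label{pro lower}
Consider a rule with $n$ outputs. In items 1 and 2, $[a,b]=[-1,1]$.
\begin{enumerate}
\item If the rule depends only on $(M,a,b)$, there are examples with $m=2$ and arbitrarily small $\theta(x)>0$ in which every output is at distance at least $\sin\theta(x)/(n+1)$ from the eigenvalue of $x$.
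\item For any rule, there are examples with $m=1$ and arbitrarily small $\theta(x)>0$ in which this distance is at least $\sin^2\theta(x)/(16(n+1))$.
\item Fix $m\le n$. If the rule always satisfies item 1 of Theorem \ref{teo main} with some constant $K$, then
$$
K\ge\frac12\cdot\frac{n+1}{n+1-m}\,.
$$
\end{enumerate}
\end{pro}

\begin{proof}
Given $n$ numbers, every interval of length $2\ell$ has an interior point at distance at least $\ell/(n+1)$ from all of them.

1. In Example \ref{exa RR} choose $Y$ so that $M=\diag(\mu,-\mu)$. The outputs do not depend on $\la\in(-\mu,\mu)$. So some $\la$ is at distance at least $\mu/(n+1)\ge\sin\theta(e_2)/(n+1)$ from all of them.

2. Let $0<r<1/4$, $t\in[2r,4r]$, $Y=e_1$ and
$$
A=\begin{pmatrix}0&r\\ r& r/t-rt\end{pmatrix}\,.
$$
The eigenvalues are $r/t$ and $-rt$. The latter has the eigenvector $(1,-t)$, whose angle with $\cY$ satisfies $\sin^2\theta\le16r^2$. The data do not depend on $t$, while $-rt$ sweeps an interval of length $2r^2$.

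3. Let $d=n+1$ and $A=\diag(b,a,\dots,a)$. Let $Y$ consist of $m$ columns of the unitary Fourier matrix. Then $\sin^2\theta(e_j)=1-m/d$ for every $j$. Suppose that $K(1-m/d)<1/2$. Applying Eq.~\eqref{eq main1} to $e_2,\dots,e_d$, we see that all $n$ outputs are smaller than $(a+b)/2$. Applying it to $e_1$, we see that some output is larger than $(a+b)/2$. This is a contradiction.
\end{proof}

Thus the residual is needed and the exponent $2$ cannot be improved. Moreover, for all $n\ge m$ the constant in Eq.~\eqref{eq main1} is within a factor $2+8/\pi$ of the best possible.

\section{Proof of the main results}\label{sec proofs}

\subsection{A matrix valued measure}

Suppose that $Tu=\mu u$ with $\mu\in\R$. Then $0=\im(u^*Tu)=-\|Ru\|^2/\tau$, so that
\begin{equation}\label{eq real eig}
Ru=0\qquad\text{and}\qquad Mu=T^*u=\mu u\,.
\end{equation}
Hence the span $\cE$ of all such vectors reduces $T$. The restriction of $T$ to $\cE$ is self-adjoint, and the eigenvalues of $T$ on $\cE^\perp$ lie in the open lower half-plane. For a Borel set $\Delta\subset\R$, let $E_0(\Delta)$ be the orthogonal projection onto the span of the eigenvectors of $T$ with eigenvalue in $\Delta$. We define
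$$
E(\Delta)=E_0(\Delta)+\frac1\pi\int_\Delta\im\,(T-t)^{-1}\,dt\,.
$$
For real $t\notin\sigma(T)$, the resolvent identity gives
\begin{equation}\label{eq resolvent}
\im\,(T-t)^{-1}=\tau^{-1}\,(T^*-t)^{-1}R^*R\,(T-t)^{-1}\,.
\end{equation}
So $E$ takes positive semidefinite values. For $y\in\C^m$ we have
\begin{equation}\label{eq hat}
y^*E(\Delta)\,y=\|E_0(\Delta)y\|^2+\int_\Delta\|\widehat y(t)\|^2\,dt\,,\qquad\text{where}\quad\widehat y(t)=\frac{R\,(T-t)^{-1}y}{\sqrt{\pi\tau}}\,.
\end{equation}

\begin{lem}\label{lem measure}
We have $E(\R)=I$, and $\tr E((-\infty,t])$ is the counting function $F(t)$ of the eigenvalues of $T$. Moreover,
\begin{equation}\label{eq Poisson}
\im\,(T-\zeta)^{-1}=\int_\R\frac{\im\zeta}{|t-\zeta|^2}\,E(dt)\qquad\text{for }\im\zeta>0\,.
\end{equation}
\end{lem}

\begin{proof}
On $\cE$, Eq.~\eqref{eq Poisson} is the spectral theorem. On $\cE^\perp$ the resolvent is analytic and bounded in the closed upper half-plane, so Eq.~\eqref{eq Poisson} is Poisson's formula. Take $\zeta=iu$, multiply by $u$ and let $u\to\infty$ to get $E(\R)=I$. Finally, if $z_1,\dots,z_m$ are the eigenvalues of $T$, then $\tr\im(T-t)^{-1}=\sum_l|\im z_l|/|t-z_l|^2$ for real $t\notin\sigma(T)$. Integrating, and adding the atoms, we obtain $F$.
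\end{proof}

The following identity is the basis of our estimates for $E$.

\begin{lem}\label{lem key}
Let $C\in\cM_{m,k}(\C)$, $Z\in\cM_{d,k}(\C)$ and $\Lambda\in\cH(k)$ satisfy
\begin{equation}\label{eq triple}
MC-C\Lambda=-R^*Z\,.
\end{equation}
Put
$$
W_\pm=\tau^{-1/2}(RC\pm i\tau Z)\qquad\text{and}\qquad S(t)=I+\frac{2i}\tau\,R\,(T-t)^{-1}R^*\,.
$$
Then $S(t)$ is unitary for real $t\notin\sigma(T)$. For $v\in\C^k$ and real $t\notin\sigma(T)\cup\sigma(\Lambda)$,
\begin{equation}\label{eq key}
\widehat{Cv}\,(t)=\frac1{2\sqrt\pi}\,\big(W_++S(t)\,W_-\big)\,(\Lambda-t)^{-1}v\,.
\end{equation}
In addition, $E_0(\sigma(\Lambda)^c)\,C=0$.
\end{lem}

\begin{proof}
Let $\Gamma=R(T-t)^{-1}R^*$. By Eq.~\eqref{eq resolvent}, $\im\Gamma=\Gamma^*\Gamma/\tau$. Hence
$$
S(t)^*S(t)=I-4\tau^{-1}\im\Gamma+4\tau^{-2}\,\Gamma^*\Gamma=I\,.
$$
Eq.~\eqref{eq triple} can be written as $(T-t)\,C=C(\Lambda-t)-i\tau^{-1/2}R^*W_-$. Multiplying by $R(T-t)^{-1}$ on the left and by $(\Lambda-t)^{-1}$ on the right, we get
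$$
R\,(T-t)^{-1}C=\big(RC+i\tau^{-1/2}\,\Gamma\,W_-\big)(\Lambda-t)^{-1}\,.
$$
Now $RC=\frac{\sqrt\tau}2(W_++W_-)$ and $i\tau^{-1/2}\,\Gamma=\frac{\sqrt\tau}2(S(t)-I)$. This proves Eq.~\eqref{eq key}.

If $u$ is as in Eq.~\eqref{eq real eig}, then $u^*C(\mu-\Lambda)=-(Ru)^*Z=0$. So $u^*C=0$ unless $\mu\in\sigma(\Lambda)$.
\end{proof}

\begin{rem}\label{rem invariant}
Invariant subspaces provide solutions of Eq.~\eqref{eq triple}. Let $X\in\cI(k,d)$ and $\Lambda\in\cH(k)$ satisfy $AX=X\Lambda$. Put $C=Y^*X$ and $Z=(I-P)X$, so that $X=YC+Z$ and $C^*C=I-Z^*Z$. Multiplying $AX=X\Lambda$ by $Y^*$ gives Eq.~\eqref{eq triple}. Multiplying it by $I-P$ gives
$$
RC=(I-P)\big(Z(\Lambda-c)-(A-c)Z\big)\,,\qquad c=\frac{a+b}2\,.
$$
Since $\|\Lambda-c\|$ and $\|A-c\|$ are at most $\tau/2$, we conclude that
\begin{equation}\label{eq RC}
\|RC\|\le\tau\,\|Z\|\,.
\end{equation}
\end{rem}

\begin{pro}\label{pro tail}
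Let $x$ be a unit eigenvector of $A$ with eigenvalue $\la$, and let $y=Y^*x$. For every $\rho>0$,
$$
y^*E\big([\la-\rho,\la+\rho]^c\big)\,y\le\frac{4\tau}{\pi\rho}\,\sin^2\theta(x)\,.
$$
\end{pro}

\begin{proof}
Apply Remark \ref{rem invariant} and Lemma \ref{lem key} with $k=1$, $C=y$ and $Z=z:=(I-P)x$. The number $y^*R^*z=-y^*(M-\la)y$ is real. Therefore, by Eq.~\eqref{eq RC},
$$
\|W_\pm\|^2=\tau^{-1}\|Ry\|^2+\tau\|z\|^2\le2\tau\sin^2\theta(x)\,.
$$
Eq.~\eqref{eq key} now gives
$$
\|\widehat y(t)\|^2\le\frac{2\tau\sin^2\theta(x)}{\pi\,(t-\la)^2}\,.
$$
We integrate over $|t-\la|>\rho$. By the last assertion of Lemma \ref{lem key}, $E_0$ contributes nothing on this set.
\end{proof}

\subsection{Proof of Theorems \ref{teo main} and \ref{teo random}}

The next lemma turns estimates for single vectors into a matching.

\begin{lem}\label{lem count}
Let $E$ be a measure on $\R$ whose values are positive semidefinite $m\times m$ matrices, with $E(\R)=I$. Let $F(t)=\tr E((-\infty,t])$, $h=m/(n+1)$ and $q_l=\min\{t:F(t)\ge lh\}$ for $l\in\I_n$. Suppose that vectors $y_1,\dots,y_k\in\C^m$ and compact intervals $J_1,\dots,J_k$ satisfy
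$$
\sum_jy_jy_j^*\le I\qquad\text{and}\qquad y_j^*E(J_j)\,y_j>h\quad\text{for } j\in\I_k\,.
$$
Then there is an injective map $\iota:\I_k\to\I_n$ with $q_{\iota(j)}\in J_j$ for $j\in\I_k$.
\end{lem}

\begin{proof}
Let $\Delta=[u,t]$ contain $r\ge1$ of the intervals $J_j$. Then
$$
F(t)-F(u^-)=\tr E(\Delta)\ge\sum_{j:\,J_j\subset\Delta}y_j^*E(\Delta)\,y_j>rh\,.
$$
So the open interval $(F(u^-),F(t))$ contains at least $r$ multiples $lh$ of $h$. It is contained in $(0,m)$, and hence these $l$ belong to $\I_n$. For each of them $q_l\in\Delta$. The result follows from Lemma \ref{lem Hall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo main}]
Put $\delta_j=\sin^2\theta(x_j)$ and $y_j=Y^*x_j$. Then
$$
\|y_j\|^2=1-\delta_j\qquad\text{and}\qquad\sum_jy_jy_j^*=Y^*\Big(\sum_jx_jx_j^*\Big)Y\le I\,.
$$
Call $j$ good if $K\delta_j<1$, and for such $j$ let $J_j=[\la_j-K\tau\delta_j,\la_j+K\tau\delta_j]$. If $j$ is good and $\delta_j>0$, Proposition \ref{pro tail} gives
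$$
y_j^*E(J_j)\,y_j\ge1-\delta_j-\frac4{\pi K}>1-\frac{1+4/\pi}K=\frac m{n+1}\,.
$$
If $\delta_j=0$, the same proposition gives $y_j^*E(\{\la_j\})\,y_j=1>m/(n+1)$.

By Lemmas \ref{lem measure} and \ref{lem count}, we can assign to each good $j$ a different index $\iota(j)$ with $q_{\iota(j)}\in J_j$. Moving $q_{\iota(j)}$ to the nearest point of $[a,b]$ does not increase its distance to $\la_j$. So Eq.~\eqref{eq main1} holds for the good indices. Since $k\le n$, we can extend $\iota$ to an injective map on $\I_k$. For the remaining indices, $|\la_j-\nu_{\iota(j)}|\le\tau\le K\tau\delta_j$. This proves item 1.

For item 2, we may assume that the columns $x_j$ of $X$ are eigenvectors of $A$. Then $(\delta_j)_j$ is the diagonal of $X^*(I-P)X$, whose eigenvalues are the entries of $\sin^2\Theta(\cX,\cY)$. Let $\nu_\cX$ be the non-increasing rearrangement of $(\nu_{\iota(j)})_j$. By item 1 and Theorem \ref{teo maj},
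$$
|\la(X^*AX)-\nu_\cX|\prec_w\big(|\la_j-\nu_{\iota(j)}|\big)_j\prec_wK\tau\,(\delta_j)_j\prec_wK\tau\sin^2\Theta(\cX,\cY)\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo random}]
Fix $\zeta$ with $\im\zeta>0$. On the half-plane $\im g\le0$, the function $g\mapsto(M+g\tau^{-1}R^*R-\zeta)^{-1}$ is analytic, and its norm is at most $1/\im\zeta$. The standard Cauchy distribution is the harmonic measure of this half-plane at $-i$. Therefore
$$
\mathbb{E}\,(M_\gamma-\zeta)^{-1}=(T-\zeta)^{-1}\,.
$$
By Eq.~\eqref{eq Poisson}, the measure $E$ and the expected spectral measure of $M_\gamma$ have the same Poisson integral. Hence they coincide.

Let $\Pi$ be the spectral projection of $M_\gamma$ for $[\la-\rho,\la+\rho]$, and let $y=Y^*x$. Proposition \ref{pro tail} gives
$$
\mathbb{E}\,\|(I-\Pi)y\|^2\le\frac{4\tau}{\pi\rho}\,\sin^2\theta\,.
$$
If $\mathrm{dist}(\la,\sigma(M_\gamma))>\rho$, then $\|(I-\Pi)y\|^2=\cos^2\theta$. So the first bound follows from Markov's inequality. The second follows from the identity $\sin^2\angle(x,\cY_\rho)=\sin^2\theta+\|(I-\Pi)y\|^2$.
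\end{proof}

\subsection{Proof of Theorem \ref{teo m values}}

With only $m$ outputs we cannot afford to lose any fraction of the mass of $E$. We replace the trace estimate of Lemma \ref{lem count} by a statement about linear independence.

\begin{fed}\label{def admissible}
Let $\Delta$ be a compact interval, possibly a point. A triple $(C,Z,\Lambda)$ of size $k$ that satisfies Eq.~\eqref{eq triple} is \emph{admissible for $\Delta$} if there is $\rho\ge0$ such that
$$
C^*C\ge\tfrac12\,I\,,\qquad\|W_\pm\|^2\le\frac\rho{100}\,,\qquad\sigma(\Lambda)+[-\rho,\rho]\subset\Delta\,.
$$
We let $\kappa(\Delta)$ be the largest size of an admissible triple, and $\kappa(\Delta)=0$ if there is none.
\end{fed}

The function $\kappa$ depends only on $M$, $R$ and $\tau$. To control it we need an operator version of the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}.

\begin{lem}\label{lem Hilbert}
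Let $\Delta_1,\dots,\Delta_N$ be disjoint compact intervals. For $\alpha\in\I_N$, let $\rho_\alpha\ge0$, $\Lambda_\alpha\in\cH(k_\alpha)$ and $W_\alpha\in\cM_{d,k_\alpha}(\C)$ satisfy
$$
\sigma(\Lambda_\alpha)+[-\rho_\alpha,\rho_\alpha]\subset\Delta_\alpha\qquad\text{and}\qquad\|W_\alpha\|^2\le\epsilon\rho_\alpha\,.
$$
Then, for all $v_\alpha\in\C^{k_\alpha}$ and with $\|v\|^2=\sum_\alpha\|v_\alpha\|^2$,
$$
\Big\|\sum_\alpha\uno_{\Delta_\alpha^c}(t)\,W_\alpha(\Lambda_\alpha-t)^{-1}v_\alpha\Big\|_{L^2(dt)}\le12\sqrt\epsilon\,\|v\|\,.
$$
\end{lem}

\begin{proof}
The terms with $\rho_\alpha=0$ vanish, so we assume that $\rho_\alpha>0$. For $|u|\le\rho_\alpha/2$ put
$$
\varphi_\alpha(u)=\frac1{\rho_\alpha}\,,\qquad\psi_\alpha(u)=\frac u{\rho_\alpha}-\frac{\mathrm{sign}(u)}2\,,
$$
and let both functions vanish elsewhere. Then $\|\varphi_\alpha\|_2^2=1/\rho_\alpha$ and $\|\psi_\alpha\|_2^2=\rho_\alpha/12$. The distributional derivative of $\psi_\alpha$ is $\varphi_\alpha$ minus the unit mass at $0$. So for $|t-\la|>\rho_\alpha/2$, integration by parts gives
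$$
\frac1{\la-t}=\int\frac{\varphi_\alpha(u-\la)}{u-t}\,du-\int\frac{\psi_\alpha(u-\la)}{(u-t)^2}\,du\,.
$$
Define $f_\alpha(u)=W_\alpha\,\varphi_\alpha(u-\Lambda_\alpha)\,v_\alpha$ and $g_\alpha(u)=W_\alpha\,\psi_\alpha(u-\Lambda_\alpha)\,v_\alpha$. These functions are supported in $\Delta_\alpha$, at distance at least $\rho_\alpha/2$ from $\Delta_\alpha^c$. By the spectral theorem,
$$
\|f_\alpha\|_2^2\le\epsilon\,\|v_\alpha\|^2\,,\qquad\|g_\alpha/\rho_\alpha\|_2^2\le\frac\epsilon{12}\,\|v_\alpha\|^2\,,
$$
and for $t\notin\Delta_\alpha$,
\begin{equation}\label{eq split}
W_\alpha(\Lambda_\alpha-t)^{-1}v_\alpha=Hf_\alpha(t)-\int\frac{g_\alpha(u)}{(u-t)^2}\,du\,.
\end{equation}
Here $H$ is the Hilbert transform, normalized as in Theorem \ref{teo harm}.

For the first terms in Eq.~\eqref{eq split}, we write
$$
\sum_\alpha\uno_{\Delta_\alpha^c}\,Hf_\alpha=H\Big(\sum_\alpha f_\alpha\Big)-\sum_\alpha\uno_{\Delta_\alpha}\,Hf_\alpha\,.
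$$
The intervals are disjoint, so each of the two expressions on the right has norm at most $\pi\sqrt\epsilon\,\|v\|$.

For the second terms we use duality. Let $\phi\ge0$ with $\|\phi\|_2=1$, and let $\phi^*$ be its maximal function. The kernel $\min\{4/\rho_\alpha^2,\,1/t^2\}$ has integral $8/\rho_\alpha$. By Theorem \ref{teo harm},
\begin{align*}
\sum_\alpha\int_{\Delta_\alpha^c}\int\frac{\|g_\alpha(u)\|\,\phi(t)}{(u-t)^2}\,du\,dt
&\le8\int\sum_\alpha\frac{\|g_\alpha(u)\|}{\rho_\alpha}\,\phi^*(u)\,du\\
&\le8\,(1+\sqrt2)\sqrt{\epsilon/12}\ \|v\|\,.
\end{align*}
Since $2\pi+8(1+\sqrt2)/\sqrt{12}<12$, the lemma follows.
\end{proof}

\begin{pro}\label{pro packing}
If $\Delta_1,\dots,\Delta_N$ are disjoint compact intervals, then $\sum_\alpha\kappa(\Delta_\alpha)\le m$.
\end{pro}

\begin{proof}
We may discard the intervals with $\kappa(\Delta_\alpha)=0$. Let $(C_\alpha,Z_\alpha,\Lambda_\alpha)$ be admissible for $\Delta_\alpha$, with parameter $\rho_\alpha$. It suffices to show that the columns of $C_1,\dots,C_N$ are linearly independent in $\C^m$. So let $y_\alpha=C_\alpha v_\alpha$ and suppose that $\sum_\alpha y_\alpha=0$.

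By Lemma \ref{lem key}, $E_0(\R)y_\alpha=E_0(\Delta_\alpha)y_\alpha$. These vectors are mutually orthogonal and their sum is zero, so they all vanish. Eq.~\eqref{eq hat} and Lemma \ref{lem measure} then give
$$
\|\widehat y_\alpha\|_2^2=\|y_\alpha\|^2\ge\tfrac12\,\|v_\alpha\|^2\,.
$$
If $\rho_\alpha>0$, then by Eq.~\eqref{eq key},
$$
\|\uno_{\Delta_\alpha^c}\,\widehat y_\alpha\|_2^2\le\frac{\rho_\alpha}{100\pi}\int_{\Delta_\alpha^c}\|(\Lambda_\alpha-t)^{-1}v_\alpha\|^2\,dt\le\frac2{100\pi}\,\|v_\alpha\|^2\,.
$$
If $\rho_\alpha=0$, the left-hand side is zero. As the intervals are disjoint, we obtain
$$
\Big\|\sum_\alpha\uno_{\Delta_\alpha}\,\widehat y_\alpha\Big\|_2^2\ge\Big(\frac12-\frac2{100\pi}\Big)\|v\|^2\ge0.49\,\|v\|^2\,.
$$

On the other hand, the unitary matrix $S(t)$ in Eq.~\eqref{eq key} is the same for all $\alpha$. We apply Lemma \ref{lem Hilbert} with $\epsilon=1/100$, once to the matrices $W_+$ and once to the matrices $W_-$. This gives
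$$
\Big\|\sum_\alpha\uno_{\Delta_\alpha^c}\,\widehat y_\alpha\Big\|_2^2\le\Big(\frac{1.2+1.2}{2\sqrt\pi}\Big)^2\|v\|^2\le0.46\,\|v\|^2\,.
$$
But $\sum_\alpha\widehat y_\alpha=0$, so the two sums have the same norm. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo m values}]
Let $\tilde F(t)$ be the maximum of $\sum_\alpha\kappa(\Delta_\alpha)$ over all finite families of disjoint compact intervals contained in $(-\infty,t]$. This function is non-decreasing. By Proposition \ref{pro packing}, its values lie in $\{0,\dots,m\}$. For $l\in\I_m$ let
$$
\tilde q_l=\inf\{t:\tilde F(t)\ge l\}\in[-\infty,\infty]\,,
$$
and let $\tilde\nu_l$ be the point of $[a,b]$ nearest to $\tilde q_l$.

Let $\Delta=[u,t]$ and $r=\max_{u'<u}\tilde F(u')$. Adding $\Delta$ to a family that attains $r$, we see that $\tilde F(t)\ge r+\kappa(\Delta)$. So $\tilde q_l\in\Delta$ for $r<l\le r+\kappa(\Delta)$. Thus every compact interval $\Delta$ contains at least $\kappa(\Delta)$ of the points $\tilde q_l$.

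Now let $\cX$ be $A$-invariant and put $\rho=400\,\tau\sin^2\theta_1$. If $\rho\ge\tau$, any injective map will do. Otherwise, choose an orthonormal basis of $\cX$ formed by eigenvectors $x_j$ with eigenvalues $\la_j=\la_j(X^*AX)$, and let $J_j=[\la_j-\rho,\la_j+\rho]$. Given a compact interval $\Delta$ that contains some $J_j$, apply Remark \ref{rem invariant} to the isometry whose columns are the $x_j$ with $J_j\subset\Delta$. The resulting triple satisfies $\|Z\|\le\sin\theta_1$, and hence $C^*C\ge\frac12I$. By Eq.~\eqref{eq RC},
$$
\|W_\pm\|^2\le4\tau\sin^2\theta_1=\frac\rho{100}\,.
$$
So this triple is admissible for $\Delta$, and $\kappa(\Delta)\ge\#\{j:J_j\subset\Delta\}$. Lemma \ref{lem Hall} gives an injective map $\iota$ with $\tilde q_{\iota(j)}\in J_j$. Therefore $|\la_j-\tilde\nu_{\iota(j)}|\le\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{teo unbounded}}

We construct a measure for Lemma \ref{lem count} by means of the Cayley transform. Let $\omega(z)=(z-i)/(z+i)$ and let $U=\omega(A)$, which is unitary. Put $L=(A+i)Y$, and let $V=L(L^*L)^{-1/2}$, an isometry onto $(A+i)\cY$. We define
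$$
B=V^*UV\,,\qquad Q=I-VV^*\,,\qquad D=QUV\,,
$$
so that $B$ is a contraction and $D^*D=I-B^*B$. Since $(AY)^*AY=M^2+R^*R$, we have
$$
L^*L=(M-i)(T'+i)\qquad\text{and}\qquad L^*UL=L^*(A-i)Y=(M-i)(T'-i)\,.
$$
Hence $B$ is similar to $(T'+i)^{-1}(T'-i)$. Its eigenvalues are thus the numbers $\omega(z_l)$, where $z_1,\dots,z_m$ are the eigenvalues of $T'$. In particular $\im z_l\ge0$ and $1\notin\sigma(B)$.

If $Bu=\eta u$ with $|\eta|=1$, then $Du=0$ and $UVu=\eta Vu$. The span of these vectors $u$ reduces the contraction $B$. On this span $B$ is unitary, and on its complement $B$ has spectral radius less than $1$. Consider the measure on the unit circle whose atoms are the spectral projections of the unitary part of $B$, and whose density with respect to $|d\eta|/2\pi$ is
$$
\re\big[(\eta+B)(\eta-B)^{-1}\big]=\big((\eta-B)^{-1}\big)^*D^*D\,(\eta-B)^{-1}\,.
$$
This measure is positive, and the Neumann series shows that its total mass is $I$. Its trace is the sum of the harmonic measures of the disk at the points $\omega(z_l)$. Let $E$ be its pull-back to $\R$ under $\omega$. By the conformal invariance of harmonic measure, $\tr E((-\infty,t])$ is the counting function of $z_1,\dots,z_m$.

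Let $x=x_j$, $\la=\la_j$, $\varepsilon=\varepsilon_j$, and put $\xi=\omega(\la)$ and $y=V^*x$. Since $x=(A+i)x/(\la+i)$, we have
$$
\|Qx\|=\frac\varepsilon{|\la+i|}\le\varepsilon\qquad\text{and}\qquad\|y\|^2\ge1-\varepsilon^2\ge\frac34\,.
$$
For $|\eta|=1$ with $\eta\notin\sigma(B)$, let $u=(\eta-B)^{-1}y$ and $f=x+(\xi-\eta)Vu$. Then
$$
V^*Uf=\xi y+(\xi-\eta)(\eta u-y)=\eta\,V^*f\,.
$$
As $U$ is unitary, it follows that $\|QUf\|=\|Qf\|=\|Qx\|$. But $QUf=\xi\,Qx+(\xi-\eta)Du$. Therefore
$$
\|D(\eta-B)^{-1}y\|\le\frac{2\,\|Qx\|}{|\eta-\xi|}\,.
$$
For $\eta=\omega(t)$ we have
$$
|\eta-\xi|=\frac{2\,|t-\la|}{|t+i|\,|\la+i|}\qquad\text{and}\qquad|d\eta|=\frac{2\,dt}{|t+i|^2}\,.
$$
So the density of the measure $y^*E(\cdot)\,y$ is at most $\varepsilon^2/(\pi(t-\la)^2)$. This measure has no atom other than $\la$, because eigenvectors of $U$ with different eigenvalues are orthogonal. With $J_j=[\la-3\varepsilon^2,\la+3\varepsilon^2]$ we conclude that
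$$
y^*E(J_j)\,y\ge\frac34-\frac2{3\pi}>\frac12\,.
$$
This also holds when $\varepsilon=0$, since the density then vanishes. The vectors $y_j=V^*x_j$ satisfy $\sum_jy_jy_j^*\le I$, so Lemma \ref{lem count} with $n=2m-1$ completes the proof. \qed

\begin{rem}[Final comments]
Like the list of Ritz values, the list of corrected Ritz values may contain entries that approximate no eigenvalue. They can be screened with the smallest singular value $r(\nu)$ of $(A-\nu)Y$. Indeed, $\mathrm{dist}(\nu,\sigma(A))\le r(\nu)$ for every real $\nu$. In the other direction, testing with $Px_j$ shows that an entry matched to $\la_j$ satisfies $r(\nu)\le\tau\tan\theta(x_j)+|\la_j-\nu|$.

Two questions remain open here. We do not know whether a rule with exactly $m$ outputs can satisfy Eq.~\eqref{eq main2} with an absolute constant. Theorem \ref{teo m values} gives only the first of the inequalities in that submajorization, and its rule is not an efficient algorithm. Nor do we know whether, for $\dim\cX<\dim\cY$, the number $\tau$ can be replaced by the whole vector $\mathrm{Spr}^+(A)$, as it is in \cite{MSZ} for equal dimensions.
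\end{rem}

\section{Appendix}\label{appendix}

\subsection{Majorization and matchings}

The next two facts are Schur's theorem and the diagonal case of Lidskii's theorem; see \cite[Chapters II and III]{Bh}.

\begin{teo}\label{teo maj}
\begin{enumerate}
\item If $B\in\cH(k)$, then $(B_{jj})_{j\in\I_k}\prec_w\la(B)$.
\item If $x,y\in\R^k$, then $|x\da-y\da|\prec_w|x-y|$.
\end{enumerate}
\end{teo}

\begin{lem}\label{lem Hall}
Let $J_1,\dots,J_k$ be compact intervals and let $q_1,\dots,q_n\in[-\infty,\infty]$. Suppose that
$$
\#\{l:q_l\in\Delta\}\ge\#\{j:J_j\subset\Delta\}
$$
for every compact interval $\Delta$. Then there is an injective map $\iota:\I_k\to\I_n$ with $q_{\iota(j)}\in J_j$ for $j\in\I_k$.
\end{lem}

\begin{proof}
The union of any $r$ of the $J_j$ is a disjoint union of compact intervals, and each of these $J_j$ lies in one of them. So the union contains at least $r$ of the $q_l$. Hall's marriage theorem now applies.
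\end{proof}

\subsection{The Hilbert transform and the maximal function}

For $\phi\ge0$, let $\phi^*(u)$ be the supremum of the averages of $\phi$ over the intervals that contain $u$. Items 1 and 2 below can be found in \cite[Chapters II and III]{Stein}, and item 3 in \cite{GM}.

\begin{teo}\label{teo harm}
\begin{enumerate}
\item The operator $Hf(t)=\mathrm{p.v.}\int f(u)\,(u-t)^{-1}du$ has norm $\pi$ on $L^2(\R;\C^d)$.
\item If $g\ge0$ is even, integrable and non-increasing on $[0,\infty)$, then $g*\phi\le\|g\|_1\,\phi^*$.
\item $\|\phi^*\|_2\le(1+\sqrt2)\,\|\phi\|_2$.
\end{enumerate}
\end{teo}

{\small
\begin{thebibliography}{99}

\bibitem{AKPP} M.E. Argentati, A.V. Knyazev, C.C. Paige, I. Panayotov, Bounds on changes in Ritz values for a perturbed invariant subspace of a Hermitian matrix. SIAM J. Matrix Anal. Appl. 30 (2008), 548--559.

\bibitem{Bh} R. Bhatia, Matrix Analysis. Springer, New York, 1997.

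\bibitem{BS} L. Boulton, M. Strauss, On the convergence of second-order spectra and multiplicity. Proc. R. Soc. A 467 (2011), 264--284.

\bibitem{DP} E.B. Davies, M. Plum, Spectral pollution. IMA J. Numer. Anal. 24 (2004), 417--438.

\bibitem{GM} L. Grafakos, S. Montgomery-Smith, Best constants for uncentred maximal functions. Bull. London Math. Soc. 29 (1997), 60--64.

\bibitem{HN} I.-B. Haas, Y. Nakatsukasa, Sharp error bounds for approximate eigenvalues and singular values from subspace methods. arXiv:2506.01207.

\bibitem{Jia} Z. Jia, Refined iterative algorithms based on Arnoldi's process for large unsymmetric eigenproblems. Linear Algebra Appl. 259 (1997), 1--23.

\bibitem{KA} A.V. Knyazev, M.E. Argentati, Rayleigh--Ritz majorization error bounds with applications to FEM. SIAM J. Matrix Anal. Appl. 31 (2009), 1521--1537; arXiv:math/0701784.

\bibitem{KO} A.V. Knyazev, J.E. Osborn, New a priori FEM error estimates for eigenvalues. SIAM J. Numer. Anal. 43 (2006), 2647--2667.

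\bibitem{MSZ} P. Massey, D. Stojanoff, S. Z\'arate, Absolute variation of Ritz values, principal angles and spectral spread. arXiv:2012.09018.

\bibitem{MV} H.L. Montgomery, R.C. Vaughan, Hilbert's inequality. J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{Mor} R.B. Morgan, Computing interior eigenvalues of large matrices. Linear Algebra Appl. 154--156 (1991), 289--309.

\bibitem{Ovt} E. Ovtchinnikov, Cluster robust error estimates for the Rayleigh--Ritz approximation II: Estimates for eigenvalues. Linear Algebra Appl. 415 (2006), 188--209.

\bibitem{PPV} C.C. Paige, B.N. Parlett, H.A. van der Vorst, Approximate solutions and eigenvalue bounds from Krylov subspaces. Numer. Linear Algebra Appl. 2 (1995), 115--133.

\bibitem{Saad} Y. Saad, Numerical Methods for Large Eigenvalue Problems, revised edition. SIAM, Philadelphia, 2011.

\bibitem{Shao} N. Shao, Stabilizing the Rayleigh--Ritz procedure by randomization. arXiv:2604.01037.

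\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{Stein} E.M. Stein, Singular Integrals and Differentiability Properties of Functions. Princeton University Press, 1970.

\bibitem{Str} M. Strauss, The Galerkin method for perturbed self-adjoint operators and applications. J. Spectr. Theory 4 (2014), 113--151.

\bibitem{Sze} G. Szeg\H{o}, Orthogonal Polynomials, fourth edition. American Mathematical Society, Providence, 1975.

\bibitem{SzNF} B. Sz.-Nagy, C. Foias, Harmonic Analysis of Operators on Hilbert Space. North-Holland, Amsterdam, 1970.

\end{thebibliography}}

\end{document}
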